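# The Topology of Vortex Moduli Spaces for Arbitrary Gauge Group and Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the constraints on the vortex moduli matrix for any compact connected gauge group, any matter content, any fully Higgsed vacuum and any winding. The moduli space has the homotopy type of the compact space of coincident local vortices. In a generic vacuum it is smooth, and we give a formula for all its Betti numbers. For the color-flavor locked $U(1)\times G'$ theories we find which topological sectors contain vortices, and the exact range in which BPS vortices reproduce the topology of all field configurations. The expected minimal vortices of $E_6$ and $E_7$ do not exist. With tensor matter, every projective variety occurs as the orientational moduli space of a unit vortex.

## 1. Introduction

Magnetic vortices appear in superconductors, in cosmology and in models of confinement. The non-Abelian vortices of $U(N)$ theories [1] carry internal moduli, which govern the light degrees of freedom on the string. For $U(N)$ the moduli space is known at every winding [1, 2]. Its Betti numbers can be computed as for Quot schemes [3], and Baptista related it to the affine Grassmannian [4].

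Much less is known for other groups. Eto et al. [5] and Vinci [6] characterized the vortices of a color-flavor locked $U(1)\times G'$ theory by nonlinear constraints on a holomorphic matrix. They solved these constraints for the minimal vortices of the classical groups, and proposed extensions to exceptional groups and to other matter. The most complete later study we know [7] works out the lowest windings for $SO$ and $USp$, computes the index, and lists the diagonal solutions. Local $USp$ vortices on a compact surface were studied in [8].

Here we treat all windings, groups and matter representations together. Theorem 1 gives the homotopy type of the moduli space, and Theorem 2 gives its Betti numbers in a generic vacuum. Theorem 3 makes both explicit for the models of [6] and leads to a correction of the table of minimal tensions given there. Theorem 4 shows that other matter can produce arbitrary orientational moduli.

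Several of our tools come from algebraic geometry. Moduli matrices are based quasimaps, and our properness argument is that of Ciocan-Fontanine, Kim and Maulik [9]. The space of coincident local vortices is a generalized affine Springer fiber [10], whose connection with vortices and quasimaps appears in [11]. The varieties $F_\lambda$ below are the Hessenberg varieties of [10], which also occur as fixed loci of quasimap spaces [12]. We have not found the four theorems in the literature outside the special cases indicated.

## 2. The Model and the Moduli Matrix

Let $G$ be a compact connected gauge group, with complexification $G_{\mathbb C}$ and $\mathfrak g=\mathrm{Lie}\,G_{\mathbb C}$. The Higgs field $H$ takes values in a unitary representation $R$. With Fayet–Iliopoulos parameters $\xi$, the BPS equations are

$$
\mathcal D_{\bar z}H=0,\qquad F^a_{12}=g_a^2\,(H^\dagger t^aH-\xi^a). \tag{1}
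$$

We fix a fully Higgsed vacuum $h\in R$, that is, a solution of the D-term conditions with trivial stabilizer in $G$.

Such a point is stable and has trivial stabilizer in $G_{\mathbb C}$ [13]. (An irrational $\xi$ can first be moved slightly to a rational one.) By Luna's slice theorem [13] there are then a character $\theta$ and a polynomial $f$ on $R$, with

$$f(gH)=\theta(g)f(H),\qquad f(h)=1,$$

such that $R^f=\{f\ne0\}$ is a principal $G_{\mathbb C}$-bundle over a smooth affine variety $Y$. This variety is a patch of the vacuum manifold. We write $[H]$ for the image of $H$ in $Y$.

The first equation in (1) is solved by $H=S^{-1}H_0(z)$, with $S\in G_{\mathbb C}$ and $H_0$ entire. We call $H_0$ a *moduli matrix* if $H_0(z)\in R^f$ for large $|z|$ and

$$
[H_0(z)]\to[h]\quad\text{as } z\to\infty . \tag{2}
$$

Two moduli matrices are identified if they differ by an entire $V(z)\in G_{\mathbb C}$.

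The *locked models* of [5, 6] have $G=U(1)\cdot G'\subset U(N)$, where $G'$ is simple and acts irreducibly on $\mathbb C^N$. We allow $N_f\ge N$ flavors, so that $R=\mathrm{Mat}_{N\times N_f}$ and $h\propto(\mathbf 1_N,0)$. One can take $f$ proportional to the first $N\times N$ minor. The functions on $Y$ are ratios of $G'$-invariants of equal charge, so (2) is the boundary condition of [6]. There it is written, for invariants $I$ of degree $n$, as

$$
I(H_0)=I_{\rm vev}\,z^{\nu n}+\text{lower powers}, \tag{3}
$$

where $\nu$ is the $U(1)$ winding, to which the tension is proportional.

As in [5, 6, 7], "moduli space" means the space of moduli matrices modulo $V$. Every solution of (1) that approaches the vacuum gives such a matrix, so our non-existence statements apply directly to (1). The converse, that each moduli matrix gives exactly one solution, is assumed in those papers. It is proved in [14] for a proper moment map when all semistable points are stable. We do not address it here.

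## 3. The General Solution of the Constraints

By (2), the map $z\mapsto[H_0(z)]$ extends holomorphically to $z=\infty$. Lifting it to $R^f$, we obtain for large $|z|$

$$
H_0(z)=\gamma(z)\,u(z),
$$

where $u$ is holomorphic at infinity, $u(\infty)=h$, and $\gamma$ is holomorphic with values in $G_{\mathbb C}$. The class $d\in\pi_1(G)$ of $\gamma$ is the topological charge. We write $\mathcal M_d$ for the moduli space in this sector.

Using $\gamma$ as a transition function gives a $G_{\mathbb C}$-bundle $P$ on $\mathbb P^1$. It comes with a section $s$ of the associated bundle $R_P$, and $s(\infty)$ lies in the orbit of $h$. Every bundle is trivial over $\mathbb C$. A $V$-transformation between moduli matrices extends over infinity, because $R^f\to Y$ is principal. Hence $\mathcal M_d$ is the set of isomorphism classes of such pairs $(P,s)$. These pairs have no automorphisms.

By Grothendieck's theorem [15], we can write $\gamma=V(z)z^\lambda g(z)$, with $V$ entire, $g$ holomorphic at infinity, and $\lambda$ a unique dominant cocharacter of class $d$. Let $R_j$ and $\mathfrak g_j$ be the subspaces on which $\lambda$ has eigenvalue $j$. Put $U=g(\infty)$.

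After removing $V$, the $R_j$-component of $H_0$ is entire and equals $z^j\big((Uh)_j+O(1/z)\big)$. It is therefore a polynomial, and it vanishes for $j<0$. We have derived the following.

**Normal form.** *Every moduli matrix is equivalent to*

$$
H_0(z)=z^\lambda Uh+\sum_{j>0}\sum_{i=0}^{j-1}c_{ji}\,z^i,\qquad Uh\in R_{\ge0},\quad c_{ji}\in R_j . \tag{4}
$$

*The coefficients $c_{ji}$ are unconstrained.*

The last statement holds because $z^{-\lambda}H_0\to Uh$ for any $c_{ji}$, which gives (2). In a locked model it also gives (3), after a constant rescaling.

The remaining $V$-transformations are the automorphisms of $P$. Their Lie algebra consists of the polynomials whose $\mathfrak g_j$-component has degree at most $j$. They act freely. On $U$ they act through the parabolic subgroup $Q_\lambda$ with Lie algebra $\mathfrak g_{\ge0}$, and the kernel of this action has dimension $\sum_{j>0}j\dim\mathfrak g_j$.

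Thus the set $\mathcal M^\lambda$ of vortices of type $\lambda$ maps onto the projective variety

$$
F_\lambda=Q_\lambda\backslash\{U\in G_{\mathbb C}: Uh\in R_{\ge0}\}, \tag{5}
$$

with fibers of dimension

$$
\sum_{j>0}j\,(\dim R_j-\dim\mathfrak g_j). \tag{6}
$$

In particular, *$\mathcal M_d$ is non-empty exactly when $F_\lambda$ is non-empty for some $\lambda$ of class $d$.*

## 4. The Rational Map and Local Vortices

We next put the strata together.

**The moduli space is quasi-projective.** Take a faithful representation $E_0$, of dimension $n$, which contains a trivial summand. The map $gh\mapsto g\in\mathrm{End}\,E_0$ is regular on the closed orbit of $h$ in $R^f$. Since $G_{\mathbb C}$ is reductive, it extends equivariantly to $R^f$. Multiply it by a power of $f$ and twist $E_0$ by the same power of $\theta$, which leaves $E_0$ faithful. This gives an equivariant polynomial map $\Phi:R\to\mathrm{Hom}(\mathbb C^n,E_0)$ with $\Phi(h)$ invertible.

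A pair $(P,s)$ now gives a vector bundle $E=(E_0)_P$ and a map $\Phi(s):\mathcal O^n\to E$ that is invertible at infinity. Dually, we get a point $E^*\subset\mathcal O^n$ of a Quot scheme.

To recover $(P,s)$ from this point, one chooses a section of the bundle associated with the frames of $E$ whose fiber is the affine variety $(GL(E_0)\times R)/G_{\mathbb C}$. The section must satisfy two closed conditions: its value at infinity is prescribed, and it must reproduce $\Phi(s)$. The sections of a family of such bundles over $\mathbb P^1$ form a scheme that is affine and of finite type over the base. Hence $\mathcal M_d$ is a quasi-projective moduli scheme, and we give it the complex topology.

Only finitely many $\lambda$ occur in $\mathcal M_d$. Indeed, the eigenvalues of $\lambda$ on $E_0$ must be non-negative, and their sum is fixed by $d$.

**The rational map is proper.** Choose coordinates $f_a/f^m$ that embed $Y$ in an affine space and vanish at $[h]$. On a moduli matrix they take the form

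$$
\frac{f_a}{f^m}(H_0)=\frac{q_a(z)}{p(z)^m}.
$$

Here $p\propto f(H_0)$ is monic of degree $D=\langle\theta,d\rangle$, and $\deg q_a<mD$. This is the rational map of [6], with its common zeros retained. Let $\pi:\mathcal M_d\to\mathbb C^r$ record the non-leading coefficients of $p$ and all the coefficients of the $q_a$.

To see that $\pi$ is proper, let $C$ be a smooth curve and $c\in C$. Take a family $(P,s)$ over $C\setminus c$ whose image under $\pi$ extends to $c$. On the open set $\{p\neq0\}\subset C\times\mathbb P^1$, which contains $C\times\{\infty\}$, the functions $q_a/p^m$ define a map to $Y$. Pulling back $R^f\to Y$ gives a pair on this open set. It agrees canonically with the given family where both are defined.

We thus have $(P,s)$ on a smooth surface minus finitely many points. The vector bundle $E$ extends over these points, because reflexive sheaves on a smooth surface are locally free. Its reduction to $G_{\mathbb C}$ and the section $s$ take values in affine varieties, so they extend by Hartogs' theorem. This verifies the valuative criterion.

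**Local vortices.** Following [6], a vortex is *local* if its rational map is constant, that is, if all $q_a$ vanish. Call this subspace $\mathcal M_d^{\rm loc}$.

The local vortices sitting at the origin form the projective variety $\mathcal K_d=\pi^{-1}(0)$. For them, $H_0(z)$ lies in the orbit of $h$ for all $z\ne0$. Therefore

$$
\mathcal K_d=\{\gamma\in \mathrm{Gr}_d:\ \gamma(z)h\text{ has no pole at }0\}, \tag{7}
$$

where $\mathrm{Gr}_d$ is the component of charge $d$ of the affine Grassmannian $G_{\mathbb C}[z]\backslash G_{\mathbb C}[z,z^{-1}]$. The identification is a homeomorphism, since $\mathcal K_d$ is compact.

**Theorem 1.** *For any $G$, any $R$ and any fully Higgsed vacuum, the inclusions $\mathcal K_d\subset\mathcal M_d^{\rm loc}\subset\mathcal M_d$ are homotopy equivalences.*

*Proof.* We use a scaling argument familiar from Slodowy's work [16]. Let $t\in\mathbb C^*$ act by $H_0(z)\mapsto H_0(z/t)$. Each component $\pi_i$ of $\pi$ has a positive weight $w_i$. The function

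$$\sigma=\sum_i|\pi_i|^{1/w_i}$$

is continuous and proper. It vanishes exactly on $\mathcal K_d$, and $\sigma(t\cdot x)=|t|\,\sigma(x)$.

Rescaling $x$ by $\min(1,\epsilon/\sigma(x))^\tau$, with $0\le\tau\le1$, deformation retracts $\mathcal M_d$ onto $B_\epsilon=\{\sigma\le\epsilon\}$. An algebraic pair can be triangulated, so $\mathcal K_d$ has a neighborhood $O$ that deformation retracts onto it. By properness, $B_\epsilon\subset O$ for small $\epsilon$.

In the chain $\mathcal K_d\subset B_\epsilon\subset O\subset\mathcal M_d$, both $\mathcal K_d\subset O$ and $B_\epsilon\subset\mathcal M_d$ are homotopy equivalences. So $B_\epsilon\subset O$ has both a left and a right homotopy inverse, and all the inclusions are equivalences.

The same proof applies to the closed, scale-invariant subspace $\mathcal M_d^{\rm loc}$. ∎

The size moduli of semilocal vortices therefore never change the homotopy type.

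## 5. Moduli Space of Vortices in a Generic Vacuum

We call the vacuum *regular* in the sector $d$ if, for every $\lambda$ of class $d$,

$$
\mathfrak g\,Uh+R_{\ge0}=R\qquad\text{whenever } Uh\in R_{\ge0}. \tag{8}
$$

This says that $h$ is a regular value of the map $G_{\mathbb C}\times R_{\ge0}\to R$. As $\lambda$ varies in a Cartan subalgebra, only finitely many subspaces $R_{\ge0}$ occur. By Sard's theorem, a Zariski-open dense set of vacua is regular in all sectors at once.

Write $\mathsf P(X)=\sum_i b_i(X)\,t^i$ for the Poincaré polynomial, and put $q=t^2$.

**Theorem 2.** *In a regular vacuum, $\mathcal M_d$ is either empty or smooth of complex dimension $\mathrm{Tr}_R\lambda$, a number that depends only on $d$. Moreover,*

$$
\mathsf P(\mathcal M_d)=\sum_{\lambda}q^{\delta(\lambda)}\,\mathsf P(F_\lambda),\qquad
\delta(\lambda)=\sum_{j>0}(j-1)\,(\dim\mathfrak g_j-\dim R_{-j}). \tag{9}
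$$

*The sum runs over the dominant $\lambda$ of class $d$ with $F_\lambda\neq\emptyset$.*

*Proof.* We first prove smoothness, by the argument used for free rational curves [17]. The infinitesimal action on $s$ gives a map of sheaves $\mathrm{ad}\,P\to R_P$. It is injective, because it is injective on the fiber at infinity. Let $\mathcal T$ be its cokernel. Deformations of $(P,s)$ with fixed value at infinity have tangent space $H^0(\mathcal T(-1))$ and obstructions in $H^1(\mathcal T(-1))$.

We have $R_P=\bigoplus_j R_j\otimes\mathcal O(j)$, so the values at infinity of its global sections fill $R_{\ge0}$. The fiber of $\mathcal T$ at infinity is $R/\mathfrak gUh$. By (8), global sections span this fiber. Hence $\mathcal T$ is the sum of a torsion sheaf and of line bundles of non-negative degree, and $H^1(\mathcal T(-1))=0$.

So $\mathcal M_d$ is smooth. By Riemann–Roch its dimension is $\deg R_P-\deg\mathrm{ad}\,P=\mathrm{Tr}_R\lambda$.

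Next, $F_\lambda$ is the zero set of a section of the homogeneous bundle with fiber $R/R_{\ge0}$ on $Q_\lambda\backslash G_{\mathbb C}$. By (8) this section is transverse. So $F_\lambda$ is smooth, of dimension $\sum_{j>0}(\dim\mathfrak g_j-\dim R_{-j})$. Adding (6) and subtracting the total from $\mathrm{Tr}_R\lambda$ shows that $\mathcal M^\lambda$ has codimension $\delta(\lambda)$.

Finally, $H_0(z/t)$ is equivalent to $t^\lambda H_0(z/t)$. In (4) this leaves $U$ unchanged and multiplies $c_{ji}$ by $t^{j-i}$. Every point therefore has a limit as $t\to0$, namely $z^\lambda Uh$. The fixed set is the disjoint union of the compact sets $F_\lambda$, and $\mathcal M^\lambda$ is the set of points attracted to $F_\lambda$.

We now use the following theorem [18, §1.3]. Let $X$ be smooth and quasi-projective, with a $\mathbb C^*$-action whose fixed set is proper and for which all limits $t\to0$ exist. Then $\mathsf P(X)=\sum_i t^{2k_i}\mathsf P(X_i)$, where the $X_i$ are the fixed components and $k_i$ is the complex codimension of the set attracted to $X_i$. This gives (9). ∎

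## 6. The Color-Flavor Locked Vacuum

Let us specialize to the locked models. Write

$$\lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_N)=\nu\mathbf 1_N+\bar\lambda ,$$

where $\bar\lambda$ is a coweight of $G'$. The charge $d$ fixes $\nu$ and the class of $\bar\lambda$ modulo coroots.

Since $Uh$ has rank $N$, it lies in $R_{\ge0}$ exactly when all $\lambda_i\ge0$. We then call $\lambda$ *admissible*. In that case $R_{\ge0}=R$, so the vacuum is regular and $F_\lambda$ is the whole flag manifold $Q_\lambda\backslash G_{\mathbb C}$.

Let $\mu$ be the highest weight of the dual of $\mathbb C^N$. For dominant $\lambda$, the smallest $\lambda_i$ is $\nu-\mu(\bar\lambda)$, so admissibility reads

$$
\nu-\mu(\bar\lambda)\in\mathbb Z_{\ge0}. \tag{10}
$$

This condition was found for diagonal moduli matrices in [7]. The normal form (4) shows that it controls all moduli matrices.

For any cocharacter, dominant or not, define

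$$
\ell(\lambda)=\sum_{\alpha>0}|\alpha(\lambda)|-\#\{\alpha>0:\alpha(\lambda)>0\},
$$

where $\alpha$ runs over the positive roots. Let $\ell_d$ be the least value of $\ell$ on the non-admissible $\lambda$ of class $d$. Each class $d$ contains exactly one $\lambda$ with $\ell(\lambda)=0$. Its $G'$-part $\bar\lambda_d$ is dominant and is either minuscule or zero.

We need some standard facts about loop groups [19]. The space $\mathrm{Gr}_d$ is homotopy equivalent to the component $\Omega_dG$ of the based loop group. It is a CW complex with one cell of real dimension $2\ell(\lambda)$ for each $\lambda$ of class $d$. The double coset of $z^\lambda$ is the union of the cells labeled by the Weyl conjugates of $\lambda$.

The space $\Omega_dG$ is also the homotopy type of the space of all field configurations of charge $d$, BPS or not, modulo gauge transformations that are trivial at infinity. This is because connections and Higgs fields form affine spaces. Classifying the bundle $P$ gives the natural map $\mathcal M_d\to\Omega_dG$.

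**Theorem 3.** *In a locked model:*

*(a) $\mathcal M_d$ is non-empty if and only if $\nu\ge\mu(\bar\lambda_d)$.*

*(b) In that case it is smooth of dimension $NN_f\nu$, connected and simply connected. Its homology has no torsion, and*

$$
\mathsf P(\mathcal M_d)=\sum_{\lambda\ \text{admissible of class } d}q^{\ell(\lambda)}. \tag{11}
$$

*(c) The map $\mathcal M_d\to\Omega_dG$ is then an isomorphism on homotopy and homology in degrees below $2\ell_d-1$, and is onto in degree $2\ell_d-1$. It is not onto on $H_{2\ell_d}$.*

*Proof.* By (7), $\mathcal K_d$ consists of the loops $\gamma$ that have no pole as $N\times N$ matrices. A loop in the double coset of $z^\lambda$ has this property exactly when $\lambda$ is admissible. Thus $\mathcal K_d$ is the closed union of the admissible cells, and it is a subcomplex of $\mathrm{Gr}_d$.

A non-empty subcomplex contains the unique $0$-cell, which proves (a). A complex with one $0$-cell and only even cells is connected, simply connected and free of homological torsion. So (b) follows from Theorems 1 and 2.

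On $\mathcal K_d$ the transition function of $P$ is $\gamma$ itself, so the classifying map restricts to the inclusion $\mathcal K_d\subset\mathrm{Gr}_d$. The missing cells have even dimensions, the lowest being $2\ell_d$. This proves (c). ∎

For $N_f=N$ and $\nu=k/n_0$, the dimension is the value $kN^2/n_0$ stated in [6] and obtained as an index in [7]. The homotopy type does not depend on $N_f$.

**Growth of the range.** Let $\omega_i$ be the fundamental coweights and $2\rho$ the sum of the positive roots. Put

$$\kappa=\min_i\frac{2\rho(\omega_i)}{\mu(\omega_i)}.$$

Within a Weyl orbit, $\ell$ is smallest at the dominant element. A non-admissible dominant $\lambda$ has $\mu(\bar\lambda)\ge\nu+1$. Hence

$$\ell_d\ge\kappa(\nu+1)-\#\{\alpha>0\}.$$

Adding to $\bar\lambda_d$ a suitable multiple of the $\omega_i$ that attains the minimum gives the matching upper bound. Therefore $\ell_d=\kappa\nu+O(1)$.

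**Classical groups.** Here $\ell_d$ can be found exactly:

$$
\ell_d=\begin{cases}N\nu+1, & SU(N),\\ 2M\nu+1,& USp(2M),\\ (N-2)\nu,& SO(N),\ N\ge5,\ \nu>0.\end{cases} \tag{12}
$$

For $SU(N)$, a non-admissible dominant $\lambda$ has $\lambda_N\le-1$. Then $\ell\ge\sum_{i<N}(\lambda_i-\lambda_N-1)\ge N\nu+1$. Equality holds when $\lambda_N=-1$ and the other entries differ by at most one.

For $SO$ and $USp$, the first orthogonal coordinate $x$ of $\bar\lambda$ is at least $\nu+1$. Each pair of roots $e_1\pm e_j$ contributes at least $2x-2$. The root $e_1$ or $2e_1$, when present, contributes $x-1$ or $2x-1$. This gives the lower bounds in (12). They are attained by

$$(\nu+1,0,\dots,0)\qquad\text{or}\qquad(\nu+1,\tfrac12,\dots,\tfrac12).$$

The second $\mathbb Z_2$ sector of $SO(N)$ is reached by $(\nu+1,1,0,\dots,0)$ or $(\nu+1,\frac12,\dots,\frac12,-\frac12)$.

The $SU(N)$ case of (12) is Mitchell's filtration of the loop group [20]. For $SO(2M)$ and $USp(2M)$ at $\nu=\frac12$, we recover the ranges of Bott's periodicity maps [21].

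For $SO$ and $USp$ of rank $M$, the admissible $\bar\lambda$ are the points of the cube $|\bar\lambda_a|\le\nu$ with $\bar\lambda_a\in\nu+\mathbb Z$. The total Euler number at winding $\nu$ is thus $(2\nu+1)^M$. For example, doubly wound $USp(4)$ vortices ($\nu=1$) have

$$
\mathsf P=1+q+q^2+2q^3+2q^4+q^5+q^6 .
$$

This first differs from the series $1/[(1-q)(1-q^3)]$ of $\Omega\, USp(4)$ at order $q^5$, as (12) requires.

**Exceptional groups.** Table 1 lists the data needed in (10), in Bourbaki's numbering [22].

| $G'$ | $N$ | $\mu(\omega_i)$ | $2\rho(\omega_i)$ | $\kappa$ |
|---|---|---|---|---|
| $E_6$ | 27 | $\frac43,1,\frac53,2,\frac43,\frac23$ | 16, 22, 30, 42, 30, 16 | 12 |
| $E_7$ | 56 | $1,\frac32,2,3,\frac52,2,\frac32$ | 34, 49, 66, 96, 75, 52, 27 | 18 |
| $E_8$ | 248 | 2, 3, 4, 6, 5, 4, 3, 2 | 92, 136, 182, 270, 220, 168, 114, 58 | 29 |
| $F_4$ | 26 | 1, 2, 3, 2 | 16, 30, 42, 22 | 11 |
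| $G_2$ | 7 | 2, 1 | 10, 6 | 5 |

*Table 1. Root data for the smallest representations of the exceptional groups.*

The table in [6] gives the minimal windings of $E_6$ and $E_7$ as $\frac13$ and $\frac12$. These sectors exist topologically, but their minuscule coweights have $\mu=\frac43$ and $\mu=\frac32$. By Theorem 3(a), **they contain no BPS vortex, for any $N_f\ge N$.**

All other positive multiples of $\frac13$ and of $\frac12$, respectively, do occur. The actual minimal vortices are read off from (10) and listed in Table 2.

| $G'$ | minimal $\nu$ | $\dim_{\mathbb C}\mathcal M$ | dominant admissible $\bar\lambda$ | $\dim_{\mathbb C}\mathcal K$ | Euler number |
|---|---|---|---|---|---|
| $E_6$ | $\frac23$ | 486 | $\omega_6$ | 16 | 27 |
| $E_7$ | 1 | 3136 | $0,\ \omega_1$ | 34 | 127 |
| $E_8$ | 1 | 61504 | $0$ | 0 | 1 |
| $F_4$ | 1 | 676 | $0,\ \omega_1$ | 16 | 25 |
| $G_2$ | 1 | 49 | $0,\ \omega_2$ | 6 | 7 |

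*Table 2. The minimal vortices for $N_f=N$.*

For $E_6$ the orientational space $\mathcal K$ is the complex Cayley plane $E_6/(Spin(10)\cdot U(1))$. For $E_7$, $F_4$ and $G_2$ it is not homogeneous, since it contains the Abelian vortex $H_0=z\mathbf 1$ as a fixed point. The minimal $E_8$ vortex has no orientational moduli. Its general moduli matrix is $z\mathbf 1+A$, with $A$ arbitrary.

## 7. Vortices with Tensor Matter

Let $G=U(n)$. Take $n$ fundamentals together with $r$ forms $\phi_a$ of degree $m\ge2$ on $\mathbb C^n$, transforming as

$$\phi\mapsto(\det g)^{m-1}\,\phi\circ g^{-1}.$$

Choose $h=(\mathbf 1_n,\phi_1,\dots,\phi_r)$. The action on $\{\det\ne0\}$ is free and has closed orbits. So, for positive $\xi$, the orbit of $h$ contains a fully Higgsed vacuum [13].

The fundamentals force $\lambda_i\ge0$. At unit charge this leaves only $\lambda=(1,0,\dots,0)$. A monomial of degree $j$ in $x_1$ has weight $m-1-j$, which is negative only for $x_1^m$. Hence $Uh\in R_{\ge0}$ exactly when $\phi_a(U^{-1}e_1)=0$ for all $a$.

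By (7), the points of $\mathcal K_1$ are the loops $z^\lambda U$ with this property. They are parametrized by $[U^{-1}e_1]\in\mathbb P^{n-1}$, so

$$
\mathcal K_1=\{\phi_1=\dots=\phi_r=0\}\subset\mathbb P^{n-1}.
$$

Every projective variety is the zero set of finitely many forms of one degree. Together with Theorem 1, this proves the following analogue of Reineke's theorem on quiver Grassmannians [23].

**Theorem 4.** *For every complex projective variety $X$, there are a $U(n)$ theory and a fully Higgsed vacuum in which the orientational moduli space of the unit local vortex is $X$. The full moduli space $\mathcal M_1$ is homotopy equivalent to $X$.*

For a single form, the vacuum is regular at unit charge when the hypersurface $\phi=0$ is smooth. A generic vacuum of $U(3)$ with a cubic thus gives an elliptic curve, and $U(4)$ with a quartic gives a K3 surface.

We can also evaluate (9) at all windings. Take $U(2)$ with one form of degree $m\ge3$ and distinct roots. At charge $k\ge1$ we have $\lambda=(k-b,b)$, with $0\le b\le k/2$. The only weight that can be negative is $mb-k$, on $x_1^m$. The vacuum is regular because the roots are simple. There are three cases:

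- If $b<k/m$, then $F_\lambda$ consists of $m$ points and $\delta=(m-2)b$.
- If $k/m\le b<k/2$, then $F_\lambda=\mathbb P^1$ and $\delta=k-2b-1$.
- If $b=k/2$, then $F_\lambda$ is a point and $\delta=0$.

Therefore

$$
\mathsf P(\mathcal M_k)=m\sum_{0\le b<k/m}q^{(m-2)b}+\sum_{i=0}^{k-2\lceil k/m\rceil}q^i .
$$

For every $k\ge2$, the moduli space has $m+1$ connected components within a single topological sector. So the connectedness and approximation statements of Theorem 3 fail for general matter, even in a generic vacuum.

## 8. Conclusion

The normal form (4) solves the moduli matrix constraints in any fully Higgsed vacuum. The homotopy type of the resulting moduli space is carried by the coincident local vortices, and in a generic vacuum its Betti numbers are given by the finite sum (9). For the color-flavor locked theories this determines the tension spectrum and the homotopy type at every winding, for every simple group. We have not studied the metric or the normalizability of the moduli, both of which are needed for the world-sheet theories of these strings.
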